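\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\su}{\mathsf u}
\newcommand{\se}{\mathsf e}
\newcommand{\so}{\mathsf o}
\newcommand{\bm}{{\bf m}}

\title[Two-body particle systems]{Two-body particle systems for the $(k,r)$-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(k,r)$-configuration is a finitely supported sequence of non-negative integers in which any $r$ consecutive terms add up to at most $k$. For $r=2,3$ these sequences are known to be equinumerous with rigged partitions, which describe finitely many kinds of particles whose energy is a two-body interaction plus a free bosonic part. We find all pairs $(k,r)$ with this property: they are those with $\gcd(k+1,r-1)\le2$. For each such pair we give the particles, which are lattice paths, and their interaction matrix. We also obtain polynomial identities for the configurations of given length in a sufficiently long interval.
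\end{abstract}
\maketitle

\section{Introduction}

Let $k\ge1$ and $r\ge2$. A $(k,r)$-configuration is a finitely supported sequence ${\bf a}=(a_i)_{i\ge0}$ of non-negative integers such that
\begin{equation}\label{ADM}
a_i+a_{i+1}+\cdots+a_{i+r-1}\le k\qquad(i\ge0).
\end{equation}
Its length is $\sum_ia_i$ and its energy is $\sum_iia_i$. We study the sum
\[
\chi(z,q)=\sum_{\bf a}z^{\sum_ia_i}q^{\sum_iia_i}=\sum_{L\ge0}\chi_L(q)z^L .
\]

By a \emph{particle system} we mean a finite set $\cP$ with positive integer weights $|\alpha|$, integer internal energies $b_\alpha$, and a symmetric integer matrix $(A_{\alpha,\beta})_{\alpha,\beta\in\cP}$. A \emph{rigged partition} for this system consists of multiplicities $\bm=(m_\alpha)$ and integers $\rho^\alpha_1\ge\cdots\ge\rho^\alpha_{m_\alpha}\ge0$. It has length $|\bm|=\sum_\alpha|\alpha|m_\alpha$ and energy $Q(\bm)+\sum\rho^\alpha_i$, where
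\[
Q(\bm)=\frac12(A\bm,\bm)-\frac12\sum_\alpha A_{\alpha,\alpha}m_\alpha+\sum_\alpha b_\alpha m_\alpha .
\]
Thus each particle contributes $b_\alpha$ and its rigging, and each pair of particles contributes $A_{\alpha,\beta}$. A bijection between configurations and rigged partitions preserving length and energy exists exactly when
\begin{equation}\label{FERM}
\chi(z,q)=\sum_{\bm\in{\bf Z}_{\ge0}^{\cP}}\frac{z^{|\bm|}q^{Q(\bm)}}{\prod_{\alpha\in\cP}(q)_{m_\alpha}},
\qquad (q)_m=\prod_{i=1}^m(1-q^i).
\end{equation}

\begin{thm}\label{MAIN}
A particle system satisfying \eqref{FERM} exists if and only if
\[
\gcd(k+1,r-1)\le2 .
\]
In that case the system of Definition \ref{PART} satisfies \eqref{FERM}.
\end{thm}

The particles of weight $l$ in this system $(1\le l\le k)$ are labelled by the integer sequences
\begin{equation}\label{LABEL}
0=s_1\le s_2\le\cdots\le s_l,\qquad s_j\le(j-1)\frac{r-1}{k+1}.
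\end{equation}
The same data describe configurations in a long finite interval. Let $\chi_L[N]$ be the part of $\chi_L$ coming from the configurations with $a_i=0$ for $i>N$.

\begin{thm}\label{POLY}
Let $\gcd(k+1,r-1)\le2$ and $N\ge(r+1)L$. For the system of Definition \ref{PART} we have
\begin{equation}\label{POL}
\chi_L[N]=\sum_{|\bm|=L}q^{Q(\bm)}\prod_{\alpha:\,m_\alpha\ne0}\qbin{P_\alpha+m_\alpha}{m_\alpha},
\end{equation}
where the brackets are $q$-binomial coefficients and
\[
P_\alpha=|\alpha|N-2b_\alpha+A_{\alpha,\alpha}-\sum_\beta A_{\alpha,\beta}m_\beta .
\]
\end{thm}

Let us recall what is known. The $(k,r)$-configurations label monomial bases in level $k$ modules over $\widehat{\mathfrak{sl}}_r$ \cite{P}, and bosonic formulas for $\chi$ were found in \cite{FJLMM}. For $r=2$, the identity \eqref{FERM} is due to Andrews \cite{A}, and Warnaar \cite{W} interpreted it by moving particles. For $r=3$, Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT1} proved \eqref{FERM} by an explicit bijection, with $k$ kinds of particles and
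\[
A_{l,l'}=2\min(l,l')+\max(l+l'-k,0),
\]
and they left the case of general $r$ open. Other formulas for $r=3$ are in \cite{FJMMT2,JP}. The case $k=2$ arises in the Virasoro minimal series $M(3,p)$ \cite{FJM,JM}.

The condition \eqref{ADM} is a $(k+1)$-body interaction, and Theorem \ref{MAIN} says when it can be traded for a two-body one. It shows in particular that $r=2,3$ are the only values for which this is possible for every $k$. For $r=4$ it is possible unless $3$ divides $k+1$, and for $r=5$ unless $4$ divides $k+1$. The negative statement concerns formulas of the form \eqref{FERM}. It does not exclude sums with other denominators.

Our proof establishes \eqref{FERM} directly. Unlike \cite{FJMMT1}, we do not describe the bijection by moves, and we do not treat prescribed initial values or small $N$. Our particle system is not always the smallest one. For $(k,r)=(3,3)$, for example, it has four kinds of particles.

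The idea is to compute one trace in two ways. We consider $k+1$ copies of a quantum symmetric algebra, divided by the diagonal copy, and an operator rotating the copies by $r-1$ places. A power of this rotation is central, so its trace can be found by the argument that Jones \cite{J} used for torus knots. The answer is $\chi$. On the other hand, we can eliminate one of the copies and evaluate the diagonal matrix elements by the recursion of Hogancamp and Mellit \cite{HM,M}. This produces the particles.

The space we use is a quantization of Schur functors of the Burau representation; compare \cite{JK}. Related sums attached to torus knots and rational Dyck paths appear in \cite{PSS,HJO,HLO}. Those works concern series other than $\chi$, and we do not use their results.

In Section 2 we define the particles. Sections 3 and 4 contain the two computations of the trace. Section 5 proves the negative part of Theorem \ref{MAIN}, and Section 6 proves Theorem \ref{POLY}. Two lemmas on braids are proved in the Appendix. Throughout we set
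\[
n=k+1,\qquad r'=r-1,\qquad c=r'/n,\qquad g=\gcd(n,r').
\]

\section{Particles and their interaction}

In Sections 2--4 we assume $g\le2$. Fix an irrational number $\gamma$ with $0<\gamma-c<1/(kn)$. The \emph{height} of a lattice point $(j,s)$ is $j\gamma-s$. In the strip $0\le j\le k$, comparing heights amounts to comparing first $jc-s$ and then $j$, so nothing depends on the choice of $\gamma$. We call a step $(j,s)\to(j+1,s)$ a \emph{rise}, and a step $(j,s)\to(j,s+1)$ a \emph{fall}.

\begin{dfn}\label{PART}
A particle is a path of rises and falls which starts from $(0,0)$ with a rise, has at most $k$ rises, and stops at its first point of negative height. Its weight $|\alpha|=l$ is the number of rises. It is determined by the ordinates $s_1,\ldots,s_l$ of the rises, which are subject to \eqref{LABEL}. The set of points of positive height on or under $\alpha$ is
\[
D(\alpha)=\{(j,s);\ 1\le j\le l,\ s_j\le s\le jc\}.
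\]
Let $I(\alpha,\beta)$ be the number of pairs of a fall of $\alpha$ and a rise of $\beta$ such that the fall starts strictly higher than the rise.

A point $x$ is a \emph{crossing} of $\alpha$ and $\beta$ if one path arrives at $x$ by a rise, the other arrives by a fall, and the former leaves by a rise at the first point, from $x$ on, where they part. If they never part again, $x$ is not a crossing. Let $\crs(\alpha,\beta)$ be the number of crossings. We set
\begin{align*}
b_\alpha&=I(\alpha,\alpha)-\#D(\alpha),\\
A_{\alpha,\beta}&=I(\alpha,\beta)+I(\beta,\alpha)+\crs(\alpha,\beta)-
\begin{cases}1&\text{if $g=2$ and $|\alpha|,|\beta|\ge n/2$;}\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{dfn}

\begin{exm}
For $r=2$ there is one particle of each weight, with $b_l=0$ and $A_{l,l'}=2\min(l,l')$. This is the system of \cite{A}. For $k=1$ there is a single particle, with $b=0$ and $A=r$.

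For $(k,r)=(3,4)$ the labels \eqref{LABEL} are $(0)$, $(0,0)$, $(0,0,0)$, $(0,0,1)$, and
\[
b=(0,0,0,2),\qquad
A=\begin{pmatrix}2&3&4&5\\3&6&8&9\\4&8&12&12\\5&9&12&14\end{pmatrix}.
\]
The coefficient of $z^4$ on either side of \eqref{FERM} begins with $q^4+2q^5+4q^6+6q^7+10q^8$.
\end{exm}

The trace will give a sum over numbered particles, so we first rewrite \eqref{FERM} in that form. Fix $d_1,\ldots,d_k\ge0$. Put $d=\sum_ld_l$, and let $l_1\le\cdots\le l_d$ be the sequence in which $l$ occurs $d_l$ times. Set
\begin{equation}\label{KAPPA}
M_j=d_j+\cdots+d_k,\qquad
\kappa=\begin{cases}1&\text{if }g=1;\\ q^{-\binom{M_{n/2}}2}&\text{if }g=2.\end{cases}
\end{equation}
Consider tuples $(\alpha_1,\ldots,\alpha_d)$ of particles with $|\alpha_i|=l_i$. For such a tuple let $t$ be the number of triples $(i,i',x)$ such that $i<i'$, the path $\alpha_i$ rises from $x$, and $\alpha_{i'}$ falls from $x$. Define
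\begin{equation}\label{ZDEF}
Z(d_1,\ldots,d_k)=\sum_{(\alpha_1,\ldots,\alpha_d)}q^{\,t+\sum_{i,i'}I(\alpha_i,\alpha_{i'})-\sum_i\#D(\alpha_i)} .
\end{equation}

\begin{prop}\label{NUMBER}
Summing over all $\bm$ such that $\sum_{|\alpha|=l}m_\alpha=d_l$ for each $l$, we have
\[
\sum_{\bm}\frac{q^{Q(\bm)}}{\prod_\alpha(q)_{m_\alpha}}=\frac{\kappa\,Z(d_1,\ldots,d_k)}{\prod_l(q)_{d_l}} .
\]
\end{prop}

\begin{proof}
The \emph{flow} of a family of particles records how many of them use each lattice edge. The sums of $I$ and of $\#D$ in \eqref{ZDEF} depend only on the flow. Fix a flow. For $x\ne(0,0)$ let $u_x$ and $f_x$ be its values on the rise and on the fall into $x$. It suffices to prove
\begin{equation}\label{FLOW}
\sum_{(\alpha_1,\ldots,\alpha_d)}q^t=\prod_x\qbin{u_x+f_x}{u_x}
=\sum_\bm q^{\sum_{\{\alpha,\beta\}}\crs(\alpha,\beta)m_\alpha m_\beta}\,\frac{\prod_l(q)_{d_l}}{\prod_\alpha(q)_{m_\alpha}},
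\end{equation}
where both sums are restricted to this flow.

For $i<i'$, prolong $\alpha_i$ and $\alpha_{i'}$ by falls, and follow the difference of their abscissae after equally many steps. It starts at $0$ and ends at $l_i-l_{i'}\le0$. Hence it goes from $0$ to $1$ as often as from $1$ to $0$. So $t$ also counts the triples $(i,i',x)$ with $i<i'$ such that $\alpha_i$ arrives at $x$ by a fall and $\alpha_{i'}$ by a rise.

Now construct the paths backwards from their end points, treating the points $x=(j,s)$ in order of decreasing $j+s$. When we come to $x$, we know the $u_x+f_x$ paths through $x$ and their tails from $x$ on. For numbered paths we choose which $u_x$ of them arrive by a rise. With the weight $q^t$ this gives $\qbin{u_x+f_x}{u_x}$, and proves the first equality.

For unnumbered paths, let $n_\eta$ be the number of those with tail $\eta$. Write $\eta<\eta'$ if $\eta$ falls at the first point where the two tails part. We choose the numbers $u_\eta$ of paths with tail $\eta$ which arrive by a rise. This creates $\sum_{\eta<\eta'}(n_\eta-u_\eta)u_{\eta'}$ crossings at $x$. The $q$-Vandermonde identity reads
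\[
\sum_{\sum u_\eta=u_x}q^{\sum_{\eta<\eta'}(n_\eta-u_\eta)u_{\eta'}}\prod_\eta\qbin{n_\eta}{u_\eta}=\qbin{u_x+f_x}{u_x}.
\]
The product of $\qbin{n_\eta}{u_\eta}$ over all $x$ and $\eta$ telescopes to $\prod_l(q)_{d_l}/\prod_\alpha(q)_{m_\alpha}$. This proves the second equality in \eqref{FLOW}.
\end{proof}

A similar count of crossings appears in the character formulas of \cite{FM}.

\section{The configuration sum as a trace}

For a partition $\nu$ of $L$, let $\nu'$ be its transpose, $\cont(\nu)$ the sum of the contents of its boxes, and $s_\nu$ the Schur function. Put
\[
f(\nu)=\binom L2+\cont(\nu),\qquad \zeta=e^{2\pi\sqrt{-1}/n}.
\]
We first apply the method of non-intersecting paths on a cylinder \cite{GK}.

\begin{prop}\label{SCHUR}
We have
\begin{equation}\label{BOS}
\chi_L=(-1)^L\sum_{|\nu|=L}q^{cf(\nu)}\,s_\nu(\zeta,\zeta^2,\ldots,\zeta^k)\,s_{\nu'}(1,q,q^2,\ldots).
\end{equation}
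\end{prop}

\begin{proof}
Consider infinite paths in ${\bf Z}^2$ with steps $(x,t)\to(x,t+1)$ of weight $1$ and diagonal steps $(x,t)\to(x+1,t+1)$ of weight $q^{t+cx}$. Take families of $k$ paths starting at $(-i,0)$, $0\le i<k$, with $L$ diagonal steps in total. If $x_i$ is the final abscissa of the $i$-th path, multiply the weight of the family by
\[
\epsilon=\det(\zeta^{jx_i})/\det(\zeta^{-ji})\qquad(0\le i<k,\ 1\le j\le k).
\]
Let $S$ be the sum of these weights. If $\epsilon\ne0$, the $x_i$ are a permutation of the numbers $\nu_{i+1}-i$ for a partition $\nu$ of $L$. Then $\epsilon$ is $s_\nu(\zeta,\ldots,\zeta^k)$ times the sign of the permutation, and the factors $q^{cx}$ multiply to $q^{c\cont(\nu)}$. By the dual Jacobi--Trudi formula, the right hand side of \eqref{BOS} equals $(-1)^Lq^{c\binom L2}S$.

The weights descend to the cylinder ${\bf Z}^2/{\bf Z}(-n,r')$. A point of the cylinder is determined by the pair $(t+cx,\ x\bmod n)$, and $t+cx$ increases along each step. Suppose that two paths meet on the cylinder. Take the lexicographically first meeting point, and exchange the tails of the two paths with the smallest indices through it. This involution preserves the weights of the steps and exchanges two of the residues $x_i\bmod n$. It therefore changes the sign of $\epsilon$, and only the families which do not meet contribute to $S$.

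Let $t_{i,0}<t_{i,1}<\cdots$ be the values of $t$ at the diagonal steps of the $i$-th path, with $t_{i,u}=\infty$ if there is no such step. A family does not meet if and only if each path lies to the left of the preceding one, and the translate of the path $0$ by $(-n,r')$ lies to the left of the path $k-1$. That is,
\[
t_{i,u}\le t_{i+1,u}\quad(0\le i\le k-2),\qquad t_{k-1,u}\le t_{0,u+1}+r'.
\]
Put $\mu_{i+ku}=t_{i,u}+r'u$. The conditions on the $t_{i,u}$ become
\begin{equation}\label{MU}
0\le\mu_0\le\cdots\le\mu_{L-1},\qquad \mu_{j+k}-\mu_j\ge r,
\end{equation}
with $\mu_j=\infty$ for $j\ge L$. By $a_i=\#\{j;\mu_j=i\}$ these sequences are the $(k,r)$-configurations of length $L$, and $\sum\mu_j$ is the energy.

For all such families, the boxes of $\nu$ are the pairs $(i,u)$ with $j=i+ku<L$. So all columns of $\nu$ except the last have length $k$. Since $s_{(1^v)}(\zeta,\ldots,\zeta^k)=(-1)^v$ for $v\le k$, we get $\epsilon=(-1)^L$. Finally,
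\[
cf(\nu)=c\sum_{j<L}(j+u-i)=r'\sum_{j<L}u=\sum\mu_j-\sum t_{i,u}.
\]
Hence $(-1)^Lq^{c\binom L2}S=\chi_L$.
\end{proof}

Let $H_L$ be the Hecke algebra over ${\bf Q}(q)$, with braid generators $T_1,\ldots,T_{L-1}$ satisfying $(T_i-q)(T_i+1)=0$. In a product of braids the right factor acts first. In $T_i$ the strand moving to the right passes under. Let $S^\nu$ be the irreducible modules, with $T_i=q$ on $S^{(L)}$. Let $e_d\in H_d$ be the symmetrizing idempotent, so that $T_ie_d=e_dT_i=qe_d$. Put $\varpi=T_{L-1}\cdots T_1$. Then $\varpi T_{i+1}=T_i\varpi$, and the central element $\varpi^L$ acts on $S^\nu$ as $q^{f(\nu)}$.

We use the trace
\begin{equation}\label{TR}
\tr(x)=(-1)^L\sum_{|\nu|=L}s_{\nu'}(1,q,q^2,\ldots)\operatorname{Tr}_{S^\nu}(x)\qquad(x\in H_L).
\end{equation}
By the weight formula in \cite[\S5]{J}, this is $(q-1)^{-L}$ times the Ocneanu trace with parameter $q-1$. Thus, for $x,y\in H_{L-1}$,
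\begin{equation}\label{MARKOV}
\tr\bigl((x\otimes1)T_{L-1}(y\otimes1)\bigr)=\tr(xy),\qquad \tr(x\otimes1)=\frac{\tr(x)}{q-1}.
\end{equation}
We refer to these rules as closing the last strand. Conjugation by the half twist gives the same rules for the first strand.

Let $V$ be a vector space of dimension at least $L$. We let $H_d$ act on $V^{\otimes d}$ by the standard $R$-matrix \cite{Ji}. Every $S^\nu$ with $|\nu|=L$ occurs in $V^{\otimes L}$. The algebra $\Lambda=\bigoplus_de_dV^{\otimes d}$, whose product is the symmetrized tensor product, is generated by $V$. Set
\[
\cM=\Lambda^{\otimes n},\qquad\cM_0=1\otimes\Lambda^{\otimes k}.
\]
The part of degree $L$ in $\cM$ is $\bigoplus_Re_RV^{\otimes L}$, where $R=(R_0,\ldots,R_k)$ has sum $L$ and $e_R=e_{R_0}\otimes\cdots\otimes e_{R_k}$. We call the strands of the factor $p$ the block $p$. The endomorphisms of $\cM$ defined below are matrices with entries in $H_L$, so they also act on $\cM(\nu)=\bigoplus_Re_RS^\nu$.

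For $\psi\in V$ and $x$ in the component $R$, set
\begin{equation}\label{ACT}
\psi\cdot x=\sum_pe_{R+\varepsilon_p}T_{t_p}\cdots T_1(\psi\otimes x),\qquad t_p=R_0+\cdots+R_{p-1}.
\end{equation}
Here $\varepsilon_p$ is a unit vector, and the term $p$ lies in the component $R+\varepsilon_p$. In words, the new strand passes under the earlier blocks and joins the block $p$. We use this definition for any number of factors.

The formula \eqref{ACT} extends to an action of $\Lambda$. To see this, insert two strands. If they join the same block, the term is multiplied by $q$ when $T_1$ is applied first. The two terms in which they join two given blocks add up to an expression ending with $1+T_1$, which has the same property. Hence the $d$-fold iteration of \eqref{ACT} factors through $e_d$. Collecting a factor $q$ for each crossing between the new strands, we obtain for $x\in\Lambda$ of degree $d$ and $y$ in the component $R$
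\begin{equation}\label{ACTD}
x\cdot y=\sum_{\delta}\frac{(q)_d}{\prod_p(q)_{\delta_p}}\,e_{R+\delta}\,\beta_\delta(x\otimes y).
\end{equation}
Here $\delta=(\delta_p)$ runs over the non-negative vectors with sum $d$. In the braid $\beta_\delta$ the first $d$ strands keep their order and pass under the others, and $\delta_p$ of them stop at the left end of the block $p$.

Define $\Pi:\cM\to\cM_0$ by
\begin{equation}\label{PI}
\Pi(x\otimes y)=(-1)^dq^{\binom d2}\,1\otimes x\cdot y\qquad(x\in\Lambda,\ \deg x=d,\ y\in\Lambda^{\otimes k}).
\end{equation}
Define the rotation $\Omega:\cM\to\cM$ to be $\varpi^{R_0}$, mapping the component $R$ to the component $(R_1,\ldots,R_k,R_0)$. In degree $L$ we have $\Omega^n=\varpi^L$.

\begin{lem}\label{QUOT}
For any number $n\ge2$ of factors, $\Pi$ is a projection onto $\cM_0$ with kernel $U=V\cdot\cM$, and $\Omega(U)\subset U$.
\end{lem}

\begin{proof}
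For $x,y$ as in \eqref{PI} we have
\[
\psi\cdot(x\otimes y)=\psi x\otimes y+\sum x'\otimes\psi'\cdot y,
\quad\text{where}\quad\sum x'\otimes\psi'=T_d\cdots T_1(\psi\otimes x).
\]
By induction on the degree of the first factor, this gives $\cM=\cM_0+U$. Since $\sum x'\psi'=q^d\psi x$, it also gives $\Pi(U)=0$. As $\Pi$ is the identity on $\cM_0$, the first assertion follows.

Let $\xi=\psi\otimes x$ have degree $L$, with $x$ in the component $R$. Then $\xi'=\varpi^{R_0}T_{R_0}\cdots T_1\xi$ lies in the tensor product of $V$ and the component $(R_1,\ldots,R_k,R_0)$. For $p\ge1$, the relation $\varpi T_{i+1}=T_i\varpi$ shows that $\Omega$ sends the term $p$ of \eqref{ACT} for $\xi$ to the term $p-1$ for $\xi'$. With $e=e_{(R_1,\ldots,R_k,R_0+1)}$, the last term for $\xi'$ is
\[
eT_{L-1-R_0}\cdots T_1\xi'=q^{-R_0}e\varpi\xi'
=q^{-R_0}\varpi^{R_0+1}e_{R+\varepsilon_0}T_{R_0}\cdots T_1\xi
=\varpi^{R_0+1}e_{R+\varepsilon_0}\xi .
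\]
This is the image under $\Omega$ of the term $0$ for $\xi$. Hence $\Omega(\psi\cdot x)\in U$.
\end{proof}

For $g=2$ the rotation by $r'$ places has two orbits on the blocks. The next lemma allows us to join them.

\begin{lem}\label{SWAP}
There is a $\Lambda$-linear endomorphism $\sigma$ of $\Lambda\otimes\Lambda$, with matrix entries in the Hecke algebras, such that
\[
\sigma(1\otimes y)=q^{-\binom j2}\,y\otimes1\qquad(\deg y=j).
\]
All its eigenvalues are $\pm1$.
\end{lem}

\begin{proof}
The map $x\otimes y\mapsto x\cdot(1\otimes y)$ is unitriangular with respect to the degree of the first factor. So $\Lambda\otimes\Lambda$ is freely generated by $1\otimes\Lambda$, and the formula defines $\sigma$. By Lemma \ref{QUOT} for two factors,
\[
\sigma(1\otimes y)\equiv(-1)^j\,1\otimes y\mod V\cdot(\Lambda\otimes\Lambda).
\]
Hence $\sigma(x\cdot(1\otimes y))$ is $(-1)^jx\cdot(1\otimes y)$ plus terms $x'\cdot(1\otimes y')$ with $\deg x'>\deg x$.
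\end{proof}

For $g=2$ and $i\in{\bf Z}/\frac n2{\bf Z}$, let $\sigma_i$ act as $\sigma$ on the factors $2i,2i+1$ of $\cM$. These operators commute, and $\Omega^2\sigma_i=\sigma_{i-1}\Omega^2$. They also commute with \eqref{ACT}, because $\sigma$ is $\Lambda$-linear and a strand can be passed under its matrix entries. So they preserve $U$. We define an endomorphism of $\cM_0$ by
\[
\Phi=\Pi\,\Omega^{r'}\quad(g=1),\qquad\Phi=\Pi\,\Omega^{r'}\sigma_0\quad(g=2).
\]
Let $\Phi_{R,R}\in e_RH_Le_R$ be its diagonal entries.

\begin{prop}\label{TRACE}
We have $\chi_L=\sum_R\tr(\Phi_{R,R})$, where $R$ has sum $L$ and $R_0=0$.
\end{prop}

\begin{proof}
Let $\tau_\nu$ be the trace of $\Phi$ on $\cM_0(\nu)=\bigoplus_{R_0=0}e_RS^\nu$. By \eqref{BOS} and \eqref{TR} it suffices to show that $\tau_\nu=q^{cf(\nu)}s_\nu(\zeta,\ldots,\zeta^k)$.

By Lemma \ref{QUOT}, $\Phi$ is the operator induced on $\cM/U$ by $\Omega^{r'}$ or $\Omega^{r'}\sigma_0$. If $g=1$, then $\Phi^n=q^{r'f(\nu)}$ on $\cM_0(\nu)$. If $g=2$, then $\Phi^{n/2}$ is $q^{r'f(\nu)/2}$ times the operator induced by a product of the $\sigma_i$, whose eigenvalues are $\pm1$. In both cases every eigenvalue of $\Phi$ is $q^{cf(\nu)}$ times a root of unity. Hence $q^{-cf(\nu)}\tau_\nu$ is a constant.

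The module $S^\nu$, the idempotents and the entries of $\Phi$ are defined over the local ring at $q=1$. So we may compute this constant at $q=1$. There $\cM(\nu)$ becomes the Schur module $({\bf Q}^n)^{\otimes L}\otimes_{\mathfrak S_L}S^\nu$, and $R$ labels its weight spaces. Let $u_0,\ldots,u_k$ be the basis of ${\bf Q}^n$. Then $\Omega$ is induced by $u_p\mapsto u_{p-1}$, the projection $\Pi$ by $u_0\mapsto-(u_1+\cdots+u_k)$, and the restriction of $\sigma_0$ to $\cM_0$ by the exchange of $u_0$ and $u_1$. In both cases, therefore, $\Phi$ is induced by an $n$-cycle acting on ${\bf Q}^n/{\bf Q}(u_0+\cdots+u_k)$. The eigenvalues of this action are $\zeta,\ldots,\zeta^k$.
\end{proof}

\section{From the trace to rigged partitions}

We consider braids whose strands lie in three layers: under ($\su$), middle ($\se$) and over ($\so$). Let $u,u'$ be words in these letters which are rearrangements of each other. Denote by $\beta(u,u')$ the braid from $u$ to $u'$ in which strands of the same layer do not cross, and all other crossings respect the layers. Insert the symmetrizer on the $d$ strands of the middle layer:
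\[
[u\to u']=\beta(u_0,u')\,e_d\,\beta(u,u_0).
\]
Here $u_0$ is any rearrangement in which the letters $\se$ are adjacent, and $e_d$ acts at their positions. The choice of $u_0$ does not matter, since the other strands slide over or under $e_d$.

Let $v$ be a word with $a$ letters $\su$ and $d$ letters $\se$. Let $w$ be a word with $a'$ letters $\so$ and $d$ letters $\se$. We set
\[
F(v,w)=(-1)^d(q)_d\,\tr[v\so^{a'}\to w\su^a],\qquad F(\emptyset,\emptyset)=1 .
\]
The next lemma is the Hecke algebra form of the recursion in \cite{HM}. It and Lemma \ref{CLOSE} are proved in the Appendix, in our normalization.

\begin{lem}\label{REC}
Let $d$ be the number of letters $\se$ in each argument on the left hand side. Then
\begin{align}
F(\se v,\se w)&=q^{d-1}F(v,w),\label{R1}\\
F(\se v,\so w)&=q^{d-1}F(v\se,w),\label{R2}\\
F(\su v,\se w)&=q^{d-1}F(v,w\se),\label{R3}\\
F(\su v,\so w)&=q^{d-1}\bigl(F(v\su,w\so)+F(v\se,w\se)\bigr).\label{R4}
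\end{align}
\end{lem}

\begin{lem}\label{CLOSE}
Let $w$ have $L\ge1$ letters, and put $\beta_w=\beta(\se^d\so^{L-d},w)$. Then
\[
F(\su^a\se^d,w)=(-1)^d(q)_d\,\tr\bigl(\varpi^a\beta_w(e_d\otimes1)\bigr).
\]
\end{lem}

For $0\le j\le k$ put
\[
p_j=(jr'\bmod n)+\lfloor gj/n\rfloor .
\]
These numbers form a permutation of $0,\ldots,k$, and they are in the same order as the fractional parts of $j\gamma$. Let $R$ have sum $L\ge1$ and $R_0=0$. Write $M_j=R_{p_j}$ for $1\le j\le k$, and put $M_{k+1}=0$ and $d_j=M_j-M_{j+1}$. If all $d_j$ are non-negative, this agrees with \eqref{KAPPA}, and we use $d$, $l_i$ and $\kappa$ as in Section 2. Note that $\sum_jjd_j=L$.

\begin{prop}\label{DIAG}
We have $\Phi_{R,R}=0$ unless all $d_j\ge0$. In that case
\[
\tr(\Phi_{R,R})=\frac{\kappa\,q^{\binom d2}}{\prod_j(q)_{d_j}}\,F(\su^a\se^d,w),\qquad a=\sum_{i=1}^d\lfloor l_ic\rfloor,
\]
where $w$ is the concatenation of the words $\se^{d_j}\so^{M_{j+1}}$ $(1\le j\le k)$ in order of increasing $p_j$.
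\end{prop}

\begin{proof}
If $g=2$, then $p_{n/2}=1$, and $\sigma_0$ acts on the component $R$ by exchanging the block $1$ with the empty block $0$ and multiplying by $\kappa$. The operator $\Omega^{r'}$ moves the block $p+r'$ to the place $p$. So, before $\Pi$ is applied, the component $R$ is mapped by $\kappa\varpi^a$ to the component $R'$ with $R'_{p_j}=M_{j+1}$ $(0\le j\le k)$. The exponent is
\[
a=\sum_{p=0}^{r'-1}R_{p\bmod n}=\sum_{j=1}^kM_j\bigl(\lfloor jc\rfloor-\lfloor(j-1)c\rfloor\bigr).
\]
Indeed, the coefficient of $M_j$ is the number of integers $s$ with $0\le jr'-sn<r'$. For $g=2$, neither $\sigma_0$ nor the second term of $p_j$ affects this count, because $n$ and $r'$ are even.

Now $\Pi$ distributes the $M_1$ strands of the block $0$ among the other blocks. We return to $R$ only if $d_j$ of them join the block $p_j$ for each $j$. This requires $d_j\ge0$, and then $a=\sum_i\lfloor l_ic\rfloor$. By \eqref{ACTD} and \eqref{PI},
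\[
\Phi_{R,R}=\kappa\,(-1)^dq^{\binom d2}\frac{(q)_d}{\prod_j(q)_{d_j}}\;e_R\beta_w\varpi^ae_R .
\]
Put $\Theta=\varpi^a\beta_w$. Since $\varpi^ae_R=e_{R'}\varpi^a$, we have $\tr(e_R\beta_w\varpi^ae_R)=\tr(\Theta e_{R'})$.

Write $e_{R'}=E_k\cdots E_0$, where $E_j$ symmetrizes the block $p_j$ of $R'$. For $j\ge1$, the braid $\beta_w$ carries this block in parallel into the block $p_j$ of $R$, and $\varpi^a$ carries the latter to the block $p_{j-1}$ of $R'$. Hence $\Theta E_j=E'\Theta$, where $E'$ is a symmetrizer with $E_{j-1}E'=E_{j-1}$. It follows that
\[
\tr(\Theta E_jE_{j-1}\cdots E_0)=\tr(\Theta E_{j-1}\cdots E_0E')=\tr(\Theta E_{j-1}\cdots E_0).
\]
We remove $E_k,\ldots,E_1$ in this way, and apply Lemma \ref{CLOSE} to $\tr(\Theta E_0)$.
\end{proof}

To solve the recursion we use a sweeping line, as in \cite{M}.

\begin{prop}\label{SWEEP}
In the setting of Proposition \ref{DIAG}, we have
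\[
q^{\binom d2}F(\su^a\se^d,w)=Z(d_1,\ldots,d_k).
\]
\end{prop}

\begin{proof}
Choose $0<\eta_1<\cdots<\eta_d<\theta_0$, with $\theta_0$ smaller than every positive difference of heights in the strip $0\le j\le k$. Take $d$ copies of the strip, and add $\eta_i$ to the heights in the $i$-th copy. All lattice points now have distinct heights.

Let $\theta\ge\theta_0$ be different from these heights. In each copy, order the lattice edges met by the line of height $\theta$ from left to right. An \emph{arch} is a set of consecutive edges which begins with a rise and ends with a fall. A \emph{cover} of the arch is a path whose first and last steps are these two edges, and whose intermediate points are higher than $\theta$. Covers exist, since we can make all the rises first.

A \emph{state} is a finite set of disjoint arches. We attach two words to it. For $v$, list the rises in all the arches by increasing height, and write $\se$ for those which begin an arch and $\su$ for the others. For $w$, list the falls in the same way, and write $\se$ for those which end an arch and $\so$ for the others. We claim that
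\begin{equation}\label{COVER}
F(v,w)=\sum q^{\sum_x(N(x)-1)}.
\end{equation}
The outer sum is over the choices of one cover for each arch. The point $x$ runs over the points higher than $\theta$ which lie on or under the covers. The number $N(x)$ counts the rises of the covers, in all copies, which start lower than $x$ and end at least as high as $x$.

We use induction on the number of points $x$ for the highest covers. The empty state is trivial. Otherwise, raise $\theta$ until it reaches the lowest upper end point $x$ of an edge of the state. Just before this happens, the line meets the rise into $x$ and the fall from $x$ consecutively, and an arch containing one of these edges contains both. They give the first letters of $v$ and $w$. Just afterwards, the line meets instead the fall into $x$ and the rise from $x$, and these are higher than all other edges of their kind in the state. For every choice of covers, $N(x)$ is the number of arches. There are four cases, according to the first letters.
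\begin{itemize}
\item[$(\se,\se)$] The arch consists of the two edges, and it disappears.
\item[$(\se,\so)$] Every cover continues with the rise from $x$, which now begins the arch.
\item[$(\su,\se)$] Every cover uses the fall into $x$, which now ends the arch.
\item[$(\su,\so)$] A cover avoiding $x$ is a cover of the arch containing the two new edges. A cover through $x$ uses both new edges, and splits at $x$ into covers of two arches.
\end{itemize}
These are exactly the relations \eqref{R1}--\eqref{R4}, and \eqref{COVER} follows.

Now take $\theta=\theta_0$. In the $i$-th copy, take the arch from the rise starting at $(0,0)$ to the fall starting at $(l_i,\lfloor l_ic\rfloor)$. Its covers are the particles of weight $l_i$. It contains $\lfloor l_ic\rfloor+1$ rises, and all but the first start at negative height. So $v=\su^a\se^d$. It contains one fall for each abscissa $j=1,\ldots,l_i$, which starts at the height $\{j\gamma\}+\eta_i$. Since $l_1\le\cdots\le l_d$, the second word is the word $w$ of Proposition \ref{DIAG}. The points $x$ in \eqref{COVER} form the sets $D(\alpha_i)$.

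It remains to compute $\sum_xN(x)$. The set $D(\alpha_i)$ is a union of rows, one for each fall of $\alpha_i$. If the fall starts at the height $h$, the heights in its row are those of the numbers $h,h-\gamma,h-2\gamma,\ldots$ which exceed $\theta_0$. Consider a rise of $\alpha_{i'}$ starting at the height $y$. The interval $(y,y+\gamma]$ contains one of the numbers $h,h-\gamma,\ldots$ if $h>y$, and none otherwise. This number exceeds $\theta_0$, with one exception: for the first fall of $\alpha_i$ and the first rise of $\alpha_{i'}$ with $i'<i$, it is $\eta_i$. By the choice of the $\eta_i$, the number of pairs with $h>y$ is $t+\sum I(\alpha_i,\alpha_{i'})$. Therefore
\[
\sum_xN(x)=t+\sum_{i,i'}I(\alpha_i,\alpha_{i'})-\binom d2 .
\]
Comparison with \eqref{ZDEF} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} for $g\le2$]
For $L\ge1$, Propositions \ref{TRACE}, \ref{DIAG} and \ref{SWEEP} give
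\[
\chi_L=\sum_{d_1+2d_2+\cdots+kd_k=L}\frac{\kappa\,Z(d_1,\ldots,d_k)}{\prod_l(q)_{d_l}} .
\]
By Proposition \ref{NUMBER}, this is the coefficient of $z^L$ on the right hand side of \eqref{FERM}. For $L=0$ both coefficients are $1$.
\end{proof}

\section{The case $\gcd(k+1,r-1)\ge3$}

Write $(y;q)_\infty=\prod_{i\ge0}(1-yq^i)$. We use the following case of a theorem of Kontsevich and Soibelman \cite[\S6.1, Theorem 9]{KS}. For any symmetric integer matrix $A$,
\begin{equation}\label{KS}
\sum_\bm\frac{(-q^{1/2})^{(A\bm,\bm)}\,x^\bm}{\prod_\alpha(q)_{m_\alpha}}
=\prod_{\bm\ne0}\prod_{j\in{\bf Z}}(q^{j/2}x^\bm;q)_\infty^{\,c(\bm,j)},
\end{equation}
where $x^\bm=\prod x_\alpha^{m_\alpha}$, the $c(\bm,j)$ are integers, and for each $\bm$ only finitely many of them are non-zero.

\begin{proof}[Proof of Theorem \ref{MAIN} for $g\ge3$]
Suppose that \eqref{FERM} holds for some particle system. Substitute
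\[
x_\alpha=(-1)^{A_{\alpha,\alpha}}q^{b_\alpha-A_{\alpha,\alpha}/2}z^{|\alpha|}
\]
in \eqref{KS}. Using $(-y;q)_\infty=(y^2;q^2)_\infty/(y;q)_\infty$ and $(y;q)_\infty=(y;q^2)_\infty(qy;q^2)_\infty$, we obtain
\[
(z;q)_\infty\,\chi(z,q)=\prod_{l\ge1}\prod_{j\in{\bf Z}}(q^{j/2}z^l;q^2)_\infty^{\,c'(l,j)},
\]
with finitely many non-zero exponents for each $l$. Consequently, the first non-zero coefficient of a positive power of $z$ in this series is a Laurent polynomial in $q^{1/2}$ divided by $1-q^2$.

On the other hand, the difference condition in \eqref{MU} is empty for $L\le k$. For $L=n$ it excludes exactly the sequences with $\mu_k-\mu_0\le r'$. Since $1/(z;q)_\infty=\sum_Lz^L/(q)_L$, we get
\[
(z;q)_\infty\,\chi(z,q)=1-\frac{z^n}{1-q^n}\prod_{i=1}^k\frac{1-q^{r'+i}}{1-q^i}+O(z^{n+1}).
\]
Let $q$ tend to a primitive $g$-th root of unity. As $g$ divides $r'$, each factor of the product has a finite non-zero limit. As $g$ divides $n$, the coefficient of $z^n$ has a pole there. For $g\ge3$ this is a contradiction.
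\end{proof}

The proof involves only the particles of weight at most $k+1$. So \eqref{FERM} remains impossible if we allow infinitely many kinds of particles, with finitely many of each weight.

\section{Polynomial characters}

In this section $\chi_L(q)$ is regarded as a rational function of $q$. For positive integers $l_1,\ldots,l_p$, set
\[
G(l_1,\ldots,l_p;q)=\sum_{0\le x_1\le\cdots\le x_p}q^{\sum l_ix_i}=\prod_{i=1}^p\frac1{1-q^{l_i+\cdots+l_p}} .
\]
For $J\ge0$ we have
\begin{equation}\label{VERT}
\sum_{0\le x_1\le\cdots\le x_p\le J}q^{\sum l_ix_i}
=\sum_{t=0}^pq^{J(l_{t+1}+\cdots+l_p)}\,G(l_1,\ldots,l_t;q)\,G(l_p,\ldots,l_{t+1};q^{-1}).
\end{equation}
Indeed, the left hand side is the complete symmetric polynomial of degree $J$ in $y_t=q^{l_{t+1}+\cdots+l_p}$ $(0\le t\le p)$, which equals $\sum_ty_t^J/\prod_{u\ne t}(1-y_u/y_t)$.

\begin{lem}\label{TWO}
For $N\ge(r-1)L$ we have
\[
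\chi_L[N]=\sum_{L'+L''=L}q^{NL''}\chi_{L'}(q)\,\chi_{L''}(q^{-1}).
\]
\end{lem}

\begin{proof}
Apply inclusion and exclusion to the conditions $\mu_{j+k}-\mu_j\ge r$ in \eqref{MU}. A chosen violated condition ties the indices $j,\ldots,j+k$ together. A set of such conditions cuts $\mu$ into maximal tied segments, possibly of size one. Call such a segment, up to translation, a \emph{rod}. The sum of the signs of all sets of conditions which produce a given sequence of rods is a product of coefficients attached to the individual rods. These coefficients are invariant under reflection of a rod.

Consecutive entries of a rod differ by at most $r-1$. So the sum $W$ of the spans of the rods is at most $N$. Let $l_i$ be the size of the $i$-th rod, and let $x_i$ be its first entry minus the spans of the preceding rods. The positions are subject only to $0\le x_1\le\cdots\le x_p\le N-W$, and we can apply \eqref{VERT}. In the term $t$, the first $t$ rods contribute as they do for $N=\infty$. So do the others, after the reflection $\mu\mapsto N-\mu$. Summing over the two sequences of rods gives the lemma.
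\end{proof}

\begin{proof}[Proof of Theorem \ref{POLY}]
A particle $\alpha$ has $\lfloor c|\alpha|\rfloor+1\le(r+1)|\alpha|/2$ falls. Each crossing determines its own pair of a fall and a rise starting at the same point, and such a pair is not counted by $I$. Hence
\[
A_{\alpha,\beta}\le(r+1)|\alpha||\beta|,\qquad 2b_\alpha\le(r+1)|\alpha|^2 .
\]
It follows that $P_\alpha\ge|\alpha|(N-(r+1)L)\ge0$ whenever $m_\alpha\ne0$. So \eqref{VERT}, with all $l_i=1$, gives
\[
\qbin{P_\alpha+m_\alpha}{m_\alpha}=\sum_{m'_\alpha+m''_\alpha=m_\alpha}\frac{q^{P_\alpha m''_\alpha}}{(q)_{m'_\alpha}\prod_{i=1}^{m''_\alpha}(1-q^{-i})} .
\]
From the definitions of $Q$ and $P_\alpha$ we have
\[
Q(\bm)+\sum_\alpha P_\alpha m''_\alpha=Q(\bm')-Q(\bm'')+N|\bm''| .
\]
By \eqref{FERM}, the right hand side of \eqref{POL} is therefore the sum in Lemma \ref{TWO}.
\end{proof}

\section{Appendix}

We prove the two lemmas stated in Section 4. We write $[u\to u']_x$ for the element obtained by inserting $x$, instead of the symmetrizer, in the middle layer.

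\begin{proof}[Proof of Lemma \ref{REC}]
Let $a$ and $a'$ be the numbers of letters $\su$ and $\so$ on the left hand side. In each case we close the first strand by \eqref{MARKOV}.

\emph{Case} \eqref{R1}. Choose $u_0$ beginning with $\se^d$. Then the first strand is involved only in
\[
e_d=\frac{(1\otimes e_{d-1})(1+T_1+T_1T_2+\cdots+T_1\cdots T_{d-1})}{1+q+\cdots+q^{d-1}} .
\]
Closing it replaces $e_d$ by
\[
\frac{(q-1)^{-1}+1+q+\cdots+q^{d-2}}{1+q+\cdots+q^{d-1}}\,e_{d-1}=\frac{q^{d-1}}{q^d-1}\,e_{d-1}.
\]

\emph{Case} \eqref{R2}. Decompose $[\se v\so^{a'}\to\so w\su^a]$ as follows. The first $\so$ passes over $v$, then $T_1$ acts, and then $[\se v\so^{a'-1}\to w\su^a]$ acts on all positions but the first. Closing deletes $T_1$. The strand that passed over $v$ now continues as the first middle strand. It has crossed no strand of the top layer, so we can lower it into the middle layer. We obtain $[v\se\so^{a'-1}\to w\su^a]_x$ with $x=e_dT_1\cdots T_{d-1}=q^{d-1}e_d$.

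\emph{Case} \eqref{R3}. First $[v\so^{a'}\to\se w\su^{a-1}]$ acts on all positions but the first, then $T_1$ acts, and then the first $\su$ passes under $w$. As before, closing gives $[v\so^{a'}\to w\se\su^{a-1}]_x$ with $x=T_{d-1}\cdots T_1e_d=q^{d-1}e_d$.

\emph{Case} \eqref{R4}. Put $Y=[v\so^{a'-1}\to w\su^{a-1}]$. The first $\so$ passes over $v$, then $T_1\otimes Y$ acts, and then the first $\su$ passes under $w$. After closing, one strand goes left over $v$ and returns under $w$. On its way out it meets no strand of the top layer, and on its way back none of the bottom layer. So it can be placed in the middle layer, and we obtain
\begin{equation}\label{MID}
[v\se\so^{a'-1}\to w\se\su^{a-1}]_x
\end{equation}
with $x=(e_d\otimes1)\,T_d\cdots T_1T_1\cdots T_d$. The last factor is a Jucys--Murphy element. On the image of $e_d\otimes1$ it has the eigenvalue $q^{2d}$ in $S^{(d+1)}$ and $q^{d-1}$ in $S^{(d,1)}$. Hence
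\[
x=q^{d-1}\bigl(e_d\otimes1+(q^{d+1}-1)e_{d+1}\bigr).
\]
The second term gives $q^{d-1}F(v\se,w\se)$.

For the first term, consider $[v\su\so^{a'}\to w\so\su^a]$. Here the last $\su$ passes under $\so^{a'-1}$, then $Y$ and the crossing of the last two positions act, and then the last $\so$ passes over $\su^{a-1}$. Close the last strand. The resulting strand stays to the right of the middle layer, so we obtain \eqref{MID} with $x=e_d\otimes1$. Thus the first term gives $q^{d-1}F(v\su,w\so)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{CLOSE}]
Let $X_a\in H_{a+L}$ be the braid in which the first $a$ strands pass under the other $L$. The element whose trace defines $F(\su^a\se^d,w)$ is $X_a(1\otimes y)$, with $y=\beta_w(e_d\otimes1)\in H_L$. We have $X_a=T_L\cdots T_1(1\otimes X_{a-1})$. Closing the first strand turns $X_a(1\otimes y)$ into
\[
(\varpi\otimes1)X_{a-1}(1\otimes y)=X_{a-1}(1\otimes\varpi y).
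\]
After $a$ such steps we obtain $\varpi^ay$.
\end{proof}

\begin{thebibliography}{FJMMT2}

\bibitem[A]{A} G.~E.~Andrews, An analytic generalization of the Rogers--Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci. USA} {\bf 71} (1974), 4082--4085.

\bibitem[FJLMM]{FJLMM} B.~Feigin, M.~Jimbo, S.~Loktev, T.~Miwa and E.~Mukhin, Bosonic formulas for $(k,l)$-admissible partitions, \emph{Ramanujan J.} {\bf 7} (2003), 485--517.

\bibitem[FJM]{FJM} B.~Feigin, M.~Jimbo and T.~Miwa, Vertex operator algebra arising from the minimal series $M(3,p)$ and monomial basis, in \emph{MathPhys Odyssey 2001}, Prog. Math. Phys. {\bf 23}, Birkh\"auser, 2002.

\bibitem[FJMMT1]{FJMMT1} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama, Particle content of the $(k,3)$-configurations, \emph{Publ. RIMS} {\bf 40} (2004).

\bibitem[FJMMT2]{FJMMT2} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama, Fermionic formulas for $(k,3)$-admissible configurations, \emph{Publ. RIMS} {\bf 40} (2004); arXiv:math/0212347.

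\bibitem[FM]{FM} E.~Feigin and I.~Makedonskyi, Semi-infinite Pl\"ucker relations and Weyl modules, \emph{Int. Math. Res. Not.} (2020).

\bibitem[GK]{GK} I.~Gessel and C.~Krattenthaler, Cylindric partitions, \emph{Trans. Amer. Math. Soc.} {\bf 349} (1997), 429--479.

\bibitem[HJO]{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, Quot scheme of points on torus knot singularities, arXiv:2608.16086.

\bibitem[HLO]{HLO} Y.~Huang, K.~Lau and K.~Ono, Rogers--Ramanujan identities from the geometry of $X^a=Y^b$, arXiv:2609.20567.

\bibitem[HM]{HM} M.~Hogancamp and A.~Mellit, Torus link homology, arXiv:1909.00418.

\bibitem[J]{J} V.~F.~R.~Jones, Hecke algebra representations of braid groups and link polynomials, \emph{Ann. of Math.} {\bf 126} (1987), 335--388.

\bibitem[Ji]{Ji} M.~Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation, \emph{Lett. Math. Phys.} {\bf 11} (1986), 247--252.

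\bibitem[JK]{JK} C.~Jackson and T.~Kerler, The Lawrence--Krammer--Bigelow representations of the braid groups via quantum $SL_2$, arXiv:0912.2114.

\bibitem[JM]{JM} P.~Jacob and P.~Mathieu, A quasi-particle description of the $\mathcal M(3,p)$ models, arXiv:hep-th/0506074.

\bibitem[JP]{JP} M.~Jerkovi\'c and M.~Primc, Quasi-particle fermionic formulas for $(k,3)$-admissible configurations, arXiv:1107.3900.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants, \emph{Commun. Number Theory Phys.} {\bf 5} (2011), 231--352.

\bibitem[M]{M} A.~Mellit, Toric braids and $(m,n)$-parking functions, \emph{Duke Math. J.} {\bf 170} (2021).

\bibitem[P]{P} M.~Primc, Vertex operator construction of standard modules for $A_n^{(1)}$, \emph{Pacific J. Math.} {\bf 162} (1994), 143--187.

\bibitem[PSS]{PSS} M.~Panfil, M.~Sto\v si\'c and P.~Su\l kowski, Donaldson--Thomas invariants, torus knots, and lattice paths, \emph{Phys. Rev. D} {\bf 98} (2018), 026022.

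\bibitem[W]{W} S.~O.~Warnaar, The Andrews--Gordon identities and $q$-multinomial coefficients, \emph{Comm. Math. Phys.} {\bf 184} (1997), 203--232.

\end{thebibliography}

\end{document}
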